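\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\tG}{\tilde G}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}[1]{\operatorname{I}\{#1\}}

\begin{document}

\title[Two-value zero-mean disintegration]{A short proof of the two-value
zero-mean disintegration theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Disintegration of measures, reciprocating function, two-point
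distributions, quantile transform, size bias, self-normalized sums}
\subjclass[2020]{Primary: 28A50, 60E05. Secondary: 60E15, 62G10}

\begin{abstract}
Pinelis attached to every zero-mean random variable $X$ an explicit partner
$R$ of the opposite sign and proved that, given the set $\{X,R\}$, the
variable $X$ has the zero-mean distribution on this set. We give a short,
self-contained proof of this theorem in its full generality, with atoms and
gaps in the support allowed. One change of variables gives the joint
distribution of $X$ and $R$ in closed form, and the theorem is read off from
the resulting formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

If independent random variables (r.v.'s) $X_1,\dots,X_n$ are symmetric, then,
given their absolute values, their signs behave as fair coin tosses. Efron
\cite{efron} used this fact to carry inequalities for Rademacher sums over to
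the self-normalized sum
\[
S:=\frac{X_1+\dots+X_n}{\sqrt{X_1^2+\dots+X_n^2}};
\]
for instance, $\P(S\ge x)\le e^{-x^2/2}$ for $x\ge0$.

Pinelis \cite{stud,pin} found a substitute for the reflection $x\mapsto-x$ that
works for any zero-mean r.v.\ $X$. When $X$ has a positive density, his
\emph{reciprocating function} sends $x\ne0$ to the point $\rr(x)$ on the other
side of the origin such that $X$ has zero mean on the interval between $x$ and
$\rr(x)$. In general, atoms are split by an independent uniform r.v.\ $U$. The
main theorem of \cite{pin} says that, given the set $\{X,\rr(X,U)\}$, the r.v.\
$X$ has the zero-mean distribution on this set. It yields tail bounds for
versions of $S$ corrected for asymmetry
\cite[Corollaries~2.5 and~2.6]{pin}. (Statements of \cite{pin} are numbered
here as in the arXiv version.)

We know of two proofs, both due to Pinelis. In \cite{stud}, a version of the
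theorem is obtained by removing exceptional sets, constructing an involution of
what remains, and approximating along fine partitions. The shorter proof in
\cite{pin} reduces the theorem to the vanishing of a signed measure on the
plane (Propositions~3.13 and~3.15 there). That measure is evaluated on quadrants
in Lemmas~4.1 and~4.2, by considering two and four cases respectively. These
lemmas rest in turn on Propositions~3.1, 3.3, 3.4, 3.6, and~3.7.

The idea of the proof below is as follows. Label a point $x$ by the amount $h$
of the first absolute moment of $X$ accumulated between $0$ and $x$, so that
partners have the same label. On either half-line, $\P(X\in\dd x)$ becomes
$\dd h/|x|$. Hence partners $a$ and $b$ carry weights proportional to $1/|a|$
and $1/|b|$, and these are the weights of the zero-mean distribution on
$\{a,b\}$. An atom occupies an interval of labels, and $U$ merely picks a
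uniform point of that interval, which changes no integral in $h$.

The ingredients are not new. The change of variables is the classical
randomized quantile transform, or distributional transform (see R\"uschendorf
\cite{rusch}), applied to the size-biased halves of the distribution of $X$.
Jourdain and Margheriti \cite{jm} use that transform in a similar way for
martingale couplings. The mixture representation of the distribution of $X$
\emph{alone} is \cite[Proposition~3.18]{pin}; it is related to the Bernoulli
decompositions of Aizenman \emph{et al.} \cite{aizen} and also appears in
Hobson and Norgilas \cite[Section~3.1]{hn}. Closest to our key formula is
\cite[Proposition~3.17]{pin}, discussed in Section~\ref{sec:related}. What we
add is a direct derivation of that formula and the observation that the theorem
follows from it at once. No result of the cited papers is used. We need only
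Tonelli's theorem and the uniqueness theorem for finite measures.

\section{Statements of the main results}\label{sec:results}

\subsection{Disintegration of one zero-mean r.v.}\label{subsec:one}

Let $X$ be a real r.v.\ with distribution $\mu$ and $\E X=0$, and let $U$ be
independent of $X$ and uniform on $[0,1]$. Write $\ii{\cdot}$ for the
indicator. Following \cite{pin}, put
\[
G(x):=
\begin{cases}
\E |X|\ii{0<X\le x}&\text{if }x\in[0,\infty],\\
\E |X|\ii{x\le X<0}&\text{if }x\in[-\infty,0].
\end{cases}
\]
Because $\E X=0$, the values $G(\infty)$ and $G(-\infty)$ are both equal to
$m:=\frac12\E|X|$. For $h\in[0,m]$, let
\[
x_+(h):=\inf\{x\in[0,\infty]\colon G(x)\ge h\},\quad
x_-(h):=\sup\{x\in[-\infty,0]\colon G(x)\ge h\}.
\]
For $x\in\R$ and $u\in[0,1]$, let
\begin{align*}
\tG(x,u)&:=
\begin{cases}
G(x-)+\big(G(x)-G(x-)\big)u&\text{if }x\ge0,\\
G(x+)+\big(G(x)-G(x+)\big)u&\text{if }x\le0,
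\end{cases}\\
\rr(x,u)&:=
\begin{cases}
x_-(\tG(x,u))&\text{if }x\ge0,\\
x_+(\tG(x,u))&\text{if }x\le0.
\end{cases}
\end{align*}
These functions are Borel, being built from monotone ones, and $\rr(0,u)=0$.
The partner of $X$ is
\[
R:=\rr(X,U),
\]
which a priori takes values in $[-\infty,\infty]$.

For real $a,b$ with $ab<0$, let $(X_{a,b},R_{a,b})$ be a random pair such that
\begin{equation}\label{eq:pair}
(X_{a,b},R_{a,b})=
\begin{cases}
(a,b)&\text{with probability }|b|/(|a|+|b|),\\
(b,a)&\text{with probability }|a|/(|a|+|b|).
\end{cases}
\end{equation}
If $ab=0$, let $(X_{a,b},R_{a,b}):=(0,0)$. Thus $X_{a,b}$ has the zero-mean
distribution on $\{a,b\}$, and $R_{a,b}$ is almost surely (a.s.) its partner in
the above sense.

\begin{theorem}[{Pinelis \cite[Theorem~2.2]{pin}}]\label{th:main}
The r.v.\ $R$ is a.s.\ finite. Let $g\colon\R^2\to\R$ be a Borel function such
that, for some real $c$ (possibly $0$), the function $g(x,r)-cx$ is bounded
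from below or from above. Then
\begin{equation}\label{eq:main}
\E g\big(X,\rr(X,U)\big)
=\int_{\R\times[0,1]}
\E g\big(X_{x,\rr(x,u)},R_{x,\rr(x,u)}\big)\,\P(X\in\dd x)\,\dd u.
\end{equation}
\end{theorem}

As observed in \cite{pin}, this contains the conditional statement of the
Introduction. Indeed, one may apply \eqref{eq:main} to $g\psi$, where $g$ and
$\psi$ are nonnegative and Borel and $\psi(x,r)=\psi(r,x)$. The factor $\psi$
is constant on $\{(a,b),(b,a)\}$, so it comes out of the inner expectation.

\subsection{Disintegration of several independent zero-mean r.v.'s}
\label{subsec:several}

Let the r.v.'s $X_1,\dots,X_n$, $U_1,\dots,U_n$ be independent, with each $X_j$
zero-mean and each $U_j$ uniform on $[0,1]$. Let $R_j$ be the partner of $X_j$,
formed with $U_j$, and let $\pi_j$ be the distribution of $(X_j,R_j)$. For
$p=(a,b)\in\R^2$ with $ab\le0$, let $K_p$ be the distribution of
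$(X_{a,b},R_{a,b})$. The applications to self-normalized sums use the following
product form of Theorem~\ref{th:main}.

\begin{theorem}[{Pinelis \cite[Theorem~2.4]{pin}}]\label{th:several}
Let $g\colon\R^{2n}\to\R$ be a Borel function such that, for some real
$c_1,\dots,c_n$, the function $g(x_1,r_1,\dots,x_n,r_n)-\sum_j c_jx_j$ is
bounded from below or from above. Then
\[
\E g(X_1,R_1,\dots,X_n,R_n)
=\int\Big(\int g\,\dd(K_{p_1}\otimes\dots\otimes K_{p_n})\Big)\,
\pi_1(\dd p_1)\cdots\pi_n(\dd p_n).
\]
\end{theorem}

All proofs are in Section~\ref{sec:proofs}.

\section{Statement of a related result, with discussion}\label{sec:related}

Both theorems come from an explicit formula for the distribution of $(X,R)$.

\begin{proposition}\label{prop:law}
One has $-\infty<x_-(h)<0<x_+(h)<\infty$ for all $h\in(0,m)$. For every Borel
function $g\colon[-\infty,\infty]^2\to[0,\infty)$,
\begin{equation}\label{eq:law}
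\begin{aligned}
\E g(X,R)={}&g(0,0)\P(X=0)\\
&+\int_0^m\bigg(\frac{g\big(x_+(h),x_-(h)\big)}{x_+(h)}
+\frac{g\big(x_-(h),x_+(h)\big)}{|x_-(h)|}\bigg)\,\dd h.
\end{aligned}
\end{equation}
\end{proposition}

\begin{example}
Let $X$ take the values $-2,-1,1,3$ with probabilities
$\frac14,\frac14,\frac38,\frac18$. Then $m=\frac34$, and $(x_+(h),x_-(h))$
equals $(1,-1)$, $(1,-2)$, $(3,-2)$ on consecutive intervals of lengths
$\frac14$, $\frac18$, $\frac38$. By \eqref{eq:law}, the last interval gives
$(X,R)$ the masses $\frac38\cdot\frac13$ at $(3,-2)$ and $\frac38\cdot\frac12$
at $(-2,3)$. Their ratio is $2:3$, as in \eqref{eq:pair}.
\end{example}

\begin{remark}
For $g$ depending only on its first argument, \eqref{eq:law} is the mixture
formula of \cite[Proposition~3.18]{pin}. Pinelis remarks, at the end of
\cite[Subsection~3.2]{pin}, that he sees no simple passage from that formula to
\eqref{eq:main}. The obstacle is that, in the presence of atoms, applying $\rr$
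twice with a fresh uniform r.v.\ need not return to the starting point. We keep
the label $h$ as an argument of the test function, and so never have to compose
$\rr$ with itself.

In terms of size-biased r.v.'s, \eqref{eq:law} is equivalent to relations in
\cite[Proposition~3.17]{pin}. They are derived there partly from the main
theorem and partly from Propositions~3.5 and~3.9, which give the two usual
properties of the distributional transform: it is uniform, and the quantile
function inverts it a.s. Identity \eqref{eq:half} below contains both
properties, and its proof requires no study of exceptional null sets.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the proposition}

\begin{proof}[Proof of Proposition~\ref{prop:law}]
On $[0,\infty)$, the function $G$ is nondecreasing and right-continuous, with
$G(0)=0$ and $G(\infty-)=m$. So for $h\in(0,m)$ we have $0<x_+(h)<\infty$ and
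\begin{equation}\label{eq:inverse}
x_+(h)\le x\iff h\le G(x)\qquad(x\ge0).
\end{equation}
Hence $x_+$ maps Lebesgue measure on $(0,m)$ to the measure $x\,\mu(\dd x)$ on
$(0,\infty)$, since both the image measure and $x\,\mu(\dd x)$ give $(0,x]$ the
mass $G(x)$. We claim that, for any Borel $f\ge0$ on $(0,\infty)\times[0,m]$,
\begin{equation}\label{eq:half}
\begin{aligned}
\E Xf\big(X,\tG(X,U)\big)\ii{X>0}
&=\int_0^m\!\int_0^1 f\big(x_+(h),\tG(x_+(h),u)\big)\,\dd u\,\dd h\\
&=\int_0^m f\big(x_+(h),h\big)\,\dd h.
\end{aligned}
\end{equation}
The first equality is the change of variables just described. For the second,
note that by \eqref{eq:inverse} the level set
$J_x:=\{h\in(0,m)\colon x_+(h)=x\}$ satisfies
\[
\big(G(x-),G(x)\big)\subseteq J_x\subseteq\big[G(x-),G(x)\big]\qquad(x>0).
\]
If $x$ is one of the at most countably many jump points of $G$, then for
$h\in J_x$ the inner integral in \eqref{eq:half} is the average of
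$f(x,\cdot)$ over $J_x$. So $J_x$ contributes equally to the two integrals in
$h$. For all remaining $h$, the function $G$ is continuous at $x_+(h)$. Then
$\tG(x_+(h),u)=h$ for every $u$, and the two integrands coincide. This proves
\eqref{eq:half}.

Taking $f(x,h):=g(x,x_-(h))/x$ in \eqref{eq:half} gives
\[
\E g(X,R)\ii{X>0}=\int_0^m\frac{g\big(x_+(h),x_-(h)\big)}{x_+(h)}\,\dd h.
\]
Replacing $X$ by $-X$ turns $x_\pm$ into $-x_\mp$ and $R$ into $-R$, and it
leaves $m$ unchanged. So $-\infty<x_-(h)<0$ for $h\in(0,m)$, and the event
$\{X<0\}$ contributes the other term of the integral in \eqref{eq:law}.
Finally, $R=0$ on the event $\{X=0\}$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:law}, $R$ is a.s.\ finite and $XR\le0$ a.s. Adding
$cx+d$ to $g(x,r)$ adds $d$ to each side of \eqref{eq:main}, because
$\E X=\E X_{a,b}=0$. Changing the sign of $g$ if necessary, we may therefore
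assume that $g\ge0$.

Put $\bar g(a,b):=\E g(X_{a,b},R_{a,b})$ for real $a,b$ with $ab\le0$, and
extend $g$ and $\bar g$ by zero to $[-\infty,\infty]^2$. Then \eqref{eq:main}
reads $\E g(X,R)=\E\bar g(X,R)$. Now $\bar g(0,0)=g(0,0)$, and for $ab<0$
formula \eqref{eq:pair} gives
\[
\frac{\bar g(a,b)}{|a|}+\frac{\bar g(b,a)}{|b|}
=\Big(\frac1{|a|}+\frac1{|b|}\Big)\frac{|b|\,g(a,b)+|a|\,g(b,a)}{|a|+|b|}
=\frac{g(a,b)}{|a|}+\frac{g(b,a)}{|b|}.
\]
So the right-hand side of \eqref{eq:law} is the same for $\bar g$ as for $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:several}]
As before, we may assume that $g\ge0$. Theorem~\ref{th:main} says that
$\pi_j=\int K_p\,\pi_j(\dd p)$ for each $j$. By Tonelli's theorem, the
probability measures
\[
\pi_1\otimes\dots\otimes\pi_n\quad\text{and}\quad
\int K_{p_1}\otimes\dots\otimes K_{p_n}\;\pi_1(\dd p_1)\cdots\pi_n(\dd p_n)
\]
agree on products of Borel subsets of $\R^2$, and so they are equal. By
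independence, the first is the distribution of $(X_1,R_1,\dots,X_n,R_n)$.
Integrating $g$ against both completes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{aizen}
M.~Aizenman, F.~Germinet, A.~Klein, and S.~Warzel,
\emph{On Bernoulli decompositions for random variables, concentration bounds,
and spectral localization},
Probab. Theory Related Fields \textbf{143} (2009), 219--238; arXiv:0707.0095.

\bibitem{efron}
B.~Efron, \emph{Student's $t$-test under symmetry conditions},
J. Amer. Statist. Assoc. \textbf{64} (1969), 1278--1302.

\bibitem{hn}
D.~Hobson and D.~Norgilas,
\emph{The left-curtain martingale coupling in the presence of atoms},
Ann. Appl. Probab. \textbf{29} (2019), 1904--1928; arXiv:1802.08337.

\bibitem{jm}
B.~Jourdain and W.~Margheriti,
\emph{A new family of one dimensional martingale couplings},
Electron. J. Probab. \textbf{25} (2020); arXiv:1808.01390.

\bibitem{stud}
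I.~Pinelis, \emph{Student's $t$-test without symmetry conditions},
preprint (2006), arXiv:math/0606160.

\bibitem{pin}
I.~Pinelis,
\emph{Optimal two-value zero-mean disintegration of zero-mean random
variables},
Electron. J. Probab. \textbf{14} (2009), no.~26, 663--727; arXiv:0803.2068.

\bibitem{rusch}
L.~R\"uschendorf,
\emph{On the distributional transform, Sklar's theorem, and the empirical
copula process},
J. Statist. Plann. Inference \textbf{139} (2009), 3921--3927.

\end{thebibliography}

\end{document}
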